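\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\begin{document}

\begin{center}
{\Large\bf Radiative generation of the complete neutrino mass matrix\\[2pt] from four parameters with $A4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\textit{A renormalizable scotogenic model with softly broken $A4$ is presented in which realistic mixing arises from the mass splittings of three right-handed neutrinos. The charged lepton masses are included and no vacuum alignment is needed. For arbitrary masses in the loop, the one-loop neutrino mass matrix has four real parameters. We fix them by $\theta_{12}$, $\theta_{13}$ and the two mass splittings. For a mass sum below $0.17$ eV and any allowed $\theta_{23}$, the solution is shown to be unique up to a $\mu\leftrightarrow\tau$ interchange. It has normal ordering, $\delta=\pi$ (zero after the interchange), $\sin^2\theta_{23}=0.499\pm0.003$, a lightest mass of $0.74\pm0.03$ meV, a mass sum of $59.5\pm0.2$ meV and $m_{\beta\beta}=3.19\pm0.08$ meV. All six oscillation parameters lie in the $1\sigma$ intervals of NuFIT 7.0. Flavour violating decays of charged leptons are absent at one loop.}
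\end{abstract}

\section{Introduction}

Flavour oscillations show that neutrinos have masses and mix. We write the mixing matrix in the standard form
\begin{equation}
U=\begin{pmatrix}1&0&0\\0&c_{23}&s_{23}\\0&-s_{23}&c_{23}\end{pmatrix}
\begin{pmatrix}c_{13}&0&s_{13}e^{-i\delta}\\0&1&0\\-s_{13}e^{i\delta}&0&c_{13}\end{pmatrix}
\begin{pmatrix}c_{12}&s_{12}&0\\-s_{12}&c_{12}&0\\0&0&1\end{pmatrix},
\label{PMNS}
\end{equation}
with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

After the 2026 JUNO measurement \cite{JUNO}, four oscillation parameters are known at the percent level. For normal ordering (NO), NuFIT 7.0 in its ATM-IC23 variant \cite{NuFIT} gives
\begin{align}
s_{12}^2&=0.3039^{+0.0054}_{-0.0055}, & \Delta m^2_{21}&=74.51^{+0.71}_{-0.69}\ {\rm meV}^2,\nonumber\\
s_{13}^2&=0.02240^{+0.00052}_{-0.00057}, & \Delta m^2_{31}&=2514\pm15\ {\rm meV}^2 .
\label{inputs}
\end{align}
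The other two are less certain:
\begin{equation}
s_{23}^2=0.480^{+0.076}_{-0.015},\qquad \delta=\left(207^{+24}_{-38}\right)^\circ .
\label{weak}
\end{equation}
Inverted ordering (IO), for which $\Delta m^2_{32}=-2526$ meV$^2$, is disfavoured but not excluded. For either ordering the $3\sigma$ range of $s_{23}^2$ lies within $0.41$--$0.59$. Cosmology limits the sum $\Sigma$ of the masses to $0.0642$ eV in $\Lambda$CDM \cite{DESI1}, and to $0.166$ eV if dark energy evolves \cite{DESI2}. Some $\Lambda$CDM analyses already reach the oscillation minimum of $0.059$ eV \cite{DESI2}.

In scotogenic models \cite{scoto} neutrino mass comes from a loop of dark particles. This mechanism has often been combined with the flavour group $A4$ \cite{MR,BMV}, at first to obtain tribimaximal mixing \cite{Ma08}. Later models with non-zero $\theta_{13}$ give the trimaximal patterns TM$_1$ \cite{MNR} and TM$_2$ \cite{DLV}, or cobimaximal mixing \cite{Ma16} (see also \cite{FGJL}). Table \ref{t1} compares these patterns with the data. None of them fixes the absolute masses by itself. Modular versions, which are studied through parameter scans, can be found in \cite{modular}. There are also tree-level schemes with only two or three parameters, such as \cite{few}, but these share the TM$_1$ value of $\theta_{12}$.

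\begin{table}[tb]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Pattern & TM$_1$ & TM$_2$ & Cobimaximal\\ \hline
Prediction & $s_{12}^2=0.318$ & $s_{12}^2=0.341$ & $\delta=\pm90^\circ$\\ \hline
Status (NO) & $2.6\sigma$ high & outside $3\sigma$ & outside $1\sigma$\\ \hline
\end{tabular}
\caption{\sf Patterns given by earlier radiative $A4$ models, compared with \cite{NuFIT}.}
\label{t1}
\end{table}

The work closest to ours is that of Pramanick \cite{P}. There the lepton doublets, right-handed neutrinos, Higgs doublets and inert doublets are all $A4$ triplets, and a splitting of the right-handed neutrino masses produces $\theta_{13}$. We keep this idea. In \cite{P}, however, the splitting is treated to first order, the loop is approximated, the two Yukawa couplings allowed by $A4$ are set equal, and no fit is made. The charged lepton masses are taken to be diagonal. This needs further fields, because the vacuum $(1,1,1)$ used there preserves the cyclic permutation of the lepton doublets, and a diagonal matrix with that symmetry is degenerate.

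Our aim is to obtain:
\begin{enumerate}
\item a complete lepton sector whose one-loop neutrino mass matrix has a four-parameter form for all masses in the loop;
\item every solution for that matrix, with no expansion in the splittings, so that the four numbers in Eq.~(\ref{inputs}) determine the other five neutrino observables.
\end{enumerate}
We know of no earlier radiative $A4$ model that fixes all five and agrees with the present data at $1\sigma$.

Several ingredients are borrowed. Scotogenic masses from singlet--doublet mixing were studied in \cite{singlet}. Vector-like leptons were used with $A4$ in \cite{BMV}, and a diagonal charged lepton matrix was obtained from $A4$ in \cite{HJKV}. Soft terms that preserve different subgroups appear in \cite{Ma08,Ma16}. The Yukawa matrix with two couplings and a vanishing diagonal is familiar from \cite{MP}.

\section{The Model}

The fields are listed in Table \ref{t2}. There is one Higgs doublet $\Phi$, and the quarks are $A4$ singlets with their usual couplings. The leptonic and scalar terms of dimension four respect $A4$, a dark parity $Z_2$ and lepton number $\mathsf L$. We impose CP on these sectors, so all their parameters are real in the basis of Appendix A.

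\begin{table}[tb]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
Field & $SU(2)_L$ & Hypercharge & $A4$ & $Z_2$ & $\mathsf L$\\ \hline
$L_i$ & 2 & $-1/2$ & 3 & $+$ & 1\\
$\ell_{iR},\ E_{iL},\ E_{iR}$ & 1 & $-1$ & 3 & $+$ & 1\\
$N_{\alpha R}$ & 1 & 0 & 3 & $-$ & 0\\ \hline
$\Phi$ & 2 & $1/2$ & 1 & $+$ & 0\\
$\eta_k$ & 2 & $1/2$ & 3 & $-$ & $-1$\\
$\chi$ (real) & 1 & 0 & 1 & $-$ & 0\\ \hline
\end{tabular}
\caption{\sf Leptons and scalars of the model.}
\label{t2}
\end{table}

Let $E_R$ be the combination of the two right-handed charged triplets that couples to $\Phi$. The most general Yukawa couplings are then
\begin{equation}
-\mathcal L_Y=y_E\sum_i\bar L_i\Phi E_{iR}
+\Big[\big(h_1\bar L_2\tilde\eta_3+h_2\bar L_3\tilde\eta_2\big)N_{1R}+{\rm cyclic}\Big]+{\rm h.c.}
\label{yuk}
\end{equation}
$A4$ is broken by terms of dimension three:
\begin{equation}
-\mathcal L_{\rm soft}=\sum_i\bar E_{iL}\big(M^E_iE_{iR}+m^E_i\ell_{iR}\big)
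+\frac12\sum_\alpha M_\alpha\overline{N^c_{\alpha R}}N_{\alpha R}
+\kappa\,\chi\,\Phi^\dagger\eta_S+{\rm h.c.},
\label{soft}
\end{equation}
where $\eta_S=(\eta_1+\eta_2+\eta_3)/\sqrt3$. The fermion masses are the most general ones that preserve the Klein subgroup $K_4$. The trilinear term is the most general one that preserves the cyclic subgroup $Z_3$. It alone violates $\mathsf L$, so the two kinds of term do not renormalize each other. A negative $M_\alpha$ describes a state of opposite CP parity.

The group $K_4$ distinguishes the three flavours, and hence the charged leptons do not mix with one another. For $\langle\Phi^0\rangle=v=174$ GeV and heavy $E_i$ their masses are
\[
m_{\ell_i}\simeq \frac{y_Ev\,|m^E_i|}{\sqrt{(m_i^E)^2+(M^E_i)^2}} .
\]
These can take the observed values, with $i=1,2,3$ standing for $e,\mu,\tau$. The basis of Eq.~(\ref{yuk}) is therefore the flavour basis.

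Lepton number forbids the usual coupling $(\Phi^\dagger\eta)^2$. Apart from the trilinear term, the potential is
\begin{align}
\mathcal V={}&\lambda(\Phi^\dagger\Phi-v^2)^2+(m_\eta^2+\lambda_3\Phi^\dagger\Phi)\sum_k\eta_k^\dagger\eta_k
+\lambda_4\sum_k|\Phi^\dagger\eta_k|^2\nonumber\\
&+\left(\tfrac12m_\chi^2+\lambda_\chi\Phi^\dagger\Phi\right)\chi^2+\mathcal V_4(\eta,\chi),
\label{pot}
\end{align}
where $\mathcal V_4$ contains the quartic terms in $\eta$ and $\chi$. Take $\lambda,m_\eta^2,m_\chi^2>0$, $\lambda_3,\lambda_4,\mathcal V_4\ge0$ and $\kappa^2<\lambda_\chi m_\eta^2$. Then
\[
2|\kappa\chi||\Phi||\eta_S|\le m_\eta^2|\eta_S|^2+\lambda_\chi\chi^2|\Phi|^2,
\]
so $\eta=\chi=0$ is the global minimum at tree level. No field that carries $A4$ charge has a vacuum expectation value.

Write $\eta_k^0=(\rho_k+i\sigma_k)/\sqrt2$. For $\kappa=0$ all six fields have the squared mass $m_0^2=m_\eta^2+(\lambda_3+\lambda_4)v^2$. The trilinear term mixes only $\rho_S=(\rho_1+\rho_2+\rho_3)/\sqrt3$ with $\chi$, through the matrix
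\begin{equation}
\begin{pmatrix}m_0^2&\sqrt2\kappa v\\ \sqrt2\kappa v&m_\chi^2+2\lambda_\chi v^2\end{pmatrix}.
\end{equation}
Let $x_1,x_2$ be its eigenvalues and $\zeta$ its mixing angle, so that $x_1\cos^2\zeta+x_2\sin^2\zeta=m_0^2$.

Consider a real scalar of squared mass $x$ that couples $\nu_i$ to a singlet fermion of mass $M$ with strength $g_i/\sqrt2$. Up to a common sign, and a divergence that cancels in the sum, it contributes to the neutrino mass matrix the amount \cite{scoto,ERV}
\[
\frac{g_ig_jM}{32\pi^2}\,F(x),\qquad
F(x)=\frac{x}{x-M^2}\ln\frac{x}{M^2}=1+\int_0^1dz\,\ln\Big(1-z+\frac{zx}{M^2}\Big).
\]
For the $\sigma_k$ the coupling is imaginary. Thus the $\rho$ and $\sigma$ loops cancel in the two directions orthogonal to $\eta_S$. By Eq.~(\ref{yuk}), $\eta_S$ couples $N_\alpha$ to the leptons through the vectors $\mathbf y_\alpha/\sqrt3$, where
\[
\mathbf y_1=(0,h_1,h_2),\qquad \mathbf y_2=(h_2,0,h_1),\qquad \mathbf y_3=(h_1,h_2,0).
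\]
The full one-loop result is therefore
\begin{equation}
M_\nu=\sum_\alpha f(M_\alpha)\,\mathbf y_\alpha\mathbf y_\alpha^T,\qquad
f(M)=\frac{M}{96\pi^2}\Big[F(m_0^2)-\cos^2\!\zeta\,F(x_1)-\sin^2\!\zeta\,F(x_2)\Big].
\label{loop}
\end{equation}
With $t=h_1/h_2$ and $r_\alpha=h_1h_2f(M_\alpha)$ it becomes
\begin{equation}
M_\nu=\begin{pmatrix}
tr_3+r_2/t&r_3&r_2\\
r_3&tr_1+r_3/t&r_1\\
r_2&r_1&tr_2+r_1/t
\end{pmatrix}.
\label{texture}
\end{equation}
No mass has been assumed large, small or close to another. Since $F$ is strictly concave, the bracket in Eq.~(\ref{loop}) is positive. So $f$ is odd, continuous and non-zero for $M\ne0$, and the $r_\alpha$ can have any ratios. For equal $M_\alpha$ two light neutrinos are degenerate and the third is trimaximally mixed. As in \cite{P}, realistic mixing is due to the splittings.

The matrix is real, so $\delta=0$ or $\pi$. Interchanging $\mu$ and $\tau$ preserves its form, with $t\to1/t$ and $r_2\leftrightarrow r_3$. It sends $\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$. Our main result is the following.

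\medskip
\noindent\textit{Fix $s_{12}^2$, $s_{13}^2$ and the mass splittings at the central values quoted in Section I, for either ordering. Let $0.41\le s_{23}^2\le0.59$ and $\Sigma\le0.17$ eV. Up to an overall sign and the $\mu\leftrightarrow\tau$ interchange, exactly one matrix of the form (\ref{texture}) meets these conditions. It has normal ordering and is given in Eq.~(\ref{solution}).}
\medskip

To prove this we may take $\delta=\pi$. Let $m_i$ be the eigenvalues with their signs, in meV, and choose the overall sign so that $m_2>0$. The bound on $\Sigma$ gives $|m_1|<50$ for NO and $|m_3|<41$ for IO. Define
\begin{align}
A_0&=c_{12}^2m_1+s_{12}^2m_2, & X&=s_{12}^2m_1+c_{12}^2m_2,\nonumber\\
A&=A_0+s_{13}^2(m_3-A_0), & Y&=m_3-s_{13}^2(m_3-A_0),\nonumber\\
V&=s_{13}c_{13}(m_3-A_0), & W&=c_{13}s_{12}c_{12}(m_2-m_1),
\label{defs}
\end{align}
together with $Z=W\tan\theta_{13}$, $G=Y-X$ and $\epsilon=\theta_{23}-\pi/4$. Up to signs of the neutrino fields, Eq.~(\ref{PMNS}) gives
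\begin{align}
M_{ee}&=A, & M_{e\mu}&=s_{23}V-c_{23}W,\nonumber\\
M_{\mu\mu}+M_{\tau\tau}&=X+Y, & M_{e\tau}&=c_{23}V+s_{23}W,\nonumber\\
D\equiv M_{\mu\mu}-M_{\tau\tau}&=G\sin2\epsilon+2Z\cos2\epsilon, & 2M_{\mu\tau}&=G\cos2\epsilon-2Z\sin2\epsilon .
\label{entries}
\end{align}
We set $R^2=M_{e\mu}^2+M_{e\tau}^2=V^2+W^2$. The constants are $s_{13}c_{13}=0.14798$ and $c_{13}s_{12}c_{12}=0.45476$. The range of $\theta_{23}$ gives
\[
|\sin2\epsilon|\le0.18,\quad \cos2\epsilon\ge0.9836,\quad |\sin\epsilon|\le0.0904,\quad \cos\epsilon\ge0.9959 .
\]

On the side of the model put $p=|t|$, $q=1/p$ and $(a,b,c)={\rm sign}(t)\,(r_1,r_2,r_3)$. Then $|a|=|M_{\mu\tau}|$, $|b|=|M_{e\tau}|$, $|c|=|M_{e\mu}|$, and
\begin{equation}
M_{ee}=pc+qb,\qquad M_{\mu\mu}=pa+qc,\qquad M_{\tau\tau}=pb+qa .
\label{three}
\end{equation}
The value $t=-1$ is excluded, since it gives a massless state with $|U_{ei}|^2=1/3$. For other $t$ the $\mathbf y_\alpha$ are independent. By Sylvester's law of inertia, $a,b,c$ then have the same set of signs as the $m_i$.

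Let $u=p+q\ge2$, $d=p-q$, $S=a+b+c$ and $Q=a^2+b^2+c^2$. The traces of $M_\nu$ and $M_\nu^2$ are
\begin{equation}
T\equiv\sum_im_i=uS,\qquad \sum_im_i^2=(u^2-1)Q+S^2 .
\label{traces}
\end{equation}
Using $Q\ge S^2/3$ we find $\sum_i m_i^2-3Q\ge(u^2-1)S^2/3$, and hence
\begin{equation}
3Q\le\sum_im_i^2-\tfrac14T^2 .
\label{ineq}
\end{equation}

We now go through the possible orderings and signs.
\begin{enumerate}
\item \textbf{IO with $m_1<0$.} Here $|m_1|\ge0.985m_2$ and $|m_3|\le0.633m_2$. Thus $3Q\ge3W^2>2.44m_2^2$, while $\sum_im_i^2<2.41m_2^2$. This contradicts Eq.~(\ref{ineq}).

\item \textbf{IO with $m_1>0$.} Put $H=|m_3-A_0|$, so that $23\le H\le2m_2$. Since $m_2-m_1\le0.76$, Eq.~(\ref{entries}) gives $|a|\ge0.48H$, $|D|\le0.184H$ and $R\le0.149H$. From $D=da+qc-pb$ we get
\[
0.48|d|\le0.184+0.149\sqrt{d^2+2},
\]
so $|d|<1$. Then $|M_{ee}|\le R\sqrt{d^2+2}<0.52m_2$. But $A\ge m_1-s_{13}^2H\ge0.94m_2$.

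\item \textbf{NO with $m_3<0$.} Now $Y<0$. In terms of Eq.~(\ref{entries}), the inequality (\ref{ineq}) reads
\[
(2X-A)(2|Y|+A)-2A^2+4R^2+4Z^2\le3D^2 .
\]
We have $3D^2\le0.107G^2+132Z^2$ and $132Z^2<4W^2$. With $x=X/|Y|$ and $w=A/|Y|$, it is therefore necessary that
\[
(2x-w)(2+w)-2w^2-0.107(1+x)^2\le0 .
\]
For NO one always has $X\ge\sqrt{(c_{12}^2-s_{12}^2)\Delta m^2_{21}}>5.4$ and $|A_0|\le X\le m_2$. It follows that $0.076\le x\le0.75$ and $-1.3x\le w\le x$. The left side is concave in $w$, and concave in $x$ along both edges $w=x$ and $w=-1.3x$. It exceeds $0.02$ at all four corners, so it is positive throughout.

\item \textbf{NO with $m_3>0$ and $m_1\ge0$.} Then $a,b,c\ge0$, and Eq.~(\ref{three}) requires $A\ge2\sqrt{bc}$. By Eq.~(\ref{entries}),
\[
bc\ge0.4918(V^2-W^2)-0.18VW .
\]
As $m_1$ grows, $V$ and $W$ decrease and $A$ increases. For $m_1\le3$ we have $V\ge6.7$ and $W\le3.93$, so $2\sqrt{bc}>6.2$, whereas $A<5.9$. For $3\le m_1\le4$ we have $V\ge6.6$ and $W\le2.8$, so $2\sqrt{bc}>7.5$, whereas $A<6.7$.

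For $m_1\ge4$, the ratios $V/G$, $W/G$ and $Z/G$ decrease with $m_1$. They are at most $0.160$, $0.061$ and $0.0092$. Hence
\[
0.490G\le a\le0.501G,\quad |D|\le0.199G,\quad |b-c|\le0.107G,\quad b+c\le0.243G .
\]
Eq.~(\ref{three}) gives
\[
d\left[a-\tfrac12(b+c)\right]=D+\tfrac12u(b-c),\qquad X+Y-A=ua+d(b-c).
\]
With $u^2=d^2+4$, the first relation implies $|d|<0.86$ and $u<2.18$. The second then gives $X+Y-A<1.19G$. However, $(X+Y-A)/G$ exceeds $1.21$ at $m_1=4$ and increases with $m_1$.

\item \textbf{NO with $m_3>0$ and $m_1=-m<0$.} Exactly one of $a,b,c$ is negative. If it were $a$, then $qc>M_{\mu\mu}>0$ and $pb>M_{\tau\tau}>0$. This would give
\[
A>2\sqrt{M_{\mu\mu}M_{\tau\tau}}\ge2\sqrt{XY-Z^2}>28,
\]
whereas $A<3.7$. So $a>0$ and $bc<0$. Consequently $b+c=\pm\Delta$, where
\begin{equation}
\Delta=|M_{e\tau}|-|M_{e\mu}|=\sqrt2\,\min\big(W\cos\epsilon-V\sin\epsilon,\ V\cos\epsilon+W\sin\epsilon\big)>0 .
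\label{Delta}
\end{equation}
Note also that
\begin{equation}
T-2a=A+2X+G(1-\cos2\epsilon)+2Z\sin2\epsilon>0,
\label{T2a}
\end{equation}
because $A+2X>0.4m_2$ and $2Z|\sin2\epsilon|<0.05m_2$.

Suppose $b+c<0$, so that $0<S<a$. By Eq.~(\ref{traces}), $\sum_im_i^2=T^2Q/S^2+S^2-Q$, which decreases with $S$ in this range. Evaluating it at $S=a$ gives $\sum_im_i^2\ge T^2+3R^2$. But
\[
\sum_im_i^2-T^2\le2mm_2\le\tfrac12(m+m_2)^2<3W^2 .
\]
Therefore $b+c=\Delta$, with $b>0>c$.

The trace now gives $T=u(a+\Delta)$, so $2\Delta-(T-2a)\le0$. We insert Eqs.~(\ref{defs}), (\ref{Delta}) and (\ref{T2a}) and bound the functions of $\epsilon$, treating its two signs separately. For the first and second entries of the minimum, respectively, $2\Delta-(T-2a)$ is at least
\[
2.513m-0.411m_2-0.077m_3,\qquad 1.457m-1.921m_2+0.378m_3 .
\]
The first expression increases with $m$ and is positive at $m=3.1$. In the second we use $m_3\ge0.6m+40.1$. The resulting lower bound is concave in $m$ and exceeds $1.8$ at both $m=3.1$ and $m=50$. Hence $m<3.1$.
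\end{enumerate}

Only the last case survives, with $m<3.1$. In this region all the off-diagonal entries in Eq.~(\ref{entries}) are positive, while $abc<0$. The product $M_{e\mu}M_{e\tau}M_{\mu\tau}$ does not depend on the signs of the fields, so $t<0$. Appendix B shows that Eq.~(\ref{three}) has at most one solution there, and finds it:
\begin{equation}
t=-1.3631,\qquad (r_1,r_2,r_3)=(-21.633,\ -8.052,\ 1.991)\ {\rm meV}.
\label{solution}
\end{equation}
This completes the proof.

The solution can be checked directly. Eq.~(\ref{texture}) becomes
\[
M_\nu=\begin{pmatrix}3.19&1.99&-8.05\\1.99&28.03&-21.63\\-8.05&-21.63&26.85\end{pmatrix}{\rm meV}.
\]
Its eigenvalues are $(-0.74,\,8.66,\,50.15)$ meV, and its eigenvectors are the columns of
\[
\begin{pmatrix}0.825&0.545&-0.150\\0.302&-0.649&-0.698\\0.478&-0.531&0.700\end{pmatrix}.
\]
After a change of sign of the second row, this is Eq.~(\ref{PMNS}) with $\delta=\pi$.

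\begin{table}[tb]
\centering
\begin{tabular}{|c|c|}\hline
Quantity & Prediction\\ \hline
Ordering & normal\\
$\delta$ & $180^\circ$\\
$s_{23}^2$ & $0.499\pm0.003$\\
CP parities of $\nu_1,\nu_2,\nu_3$ & $(-,+,+)$\\
Lightest mass & $0.74\pm0.03$ meV\\
$\Sigma$ & $59.5\pm0.2$ meV\\
$m_{\beta\beta}=|M_{ee}|$ & $3.19\pm0.08$ meV\\ \hline
\end{tabular}
\caption{\sf Predictions, with the errors of Eq.~(\ref{inputs}) propagated linearly. The $\mu\leftrightarrow\tau$ image has $\delta=0$ and $s_{23}^2=0.501$, and is otherwise the same.}
\label{t3}
\end{table}

The predictions are collected in Table \ref{t3}. Both $s_{23}^2$ and $\delta$ lie in the $1\sigma$ intervals of Eq.~(\ref{weak}). The same holds for the other variant in \cite{NuFIT}, where the intervals are $0.465$--$0.505$ and $172^\circ$--$238^\circ$. In the independent fit \cite{Bari}, $s_{23}^2$ is within $1\sigma$ and $\delta=\pi$ is at $1.4\sigma$. These comparisons use one-dimensional intervals, and we have not computed a joint $\chi^2$. The data prefer this solution to its image with $\delta=0$. The mass sum is only $0.8$ meV above the smallest value that oscillations allow. The nearly maximal $\theta_{23}$ is an output, since Eq.~(\ref{solution}) has no $\mu$--$\tau$ symmetry.

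The CP-conserving matrix of \cite{P} also has four real parameters, but it cannot match this agreement. Appendix C shows that, even when diagonalized exactly, it has no solution with both $\Sigma\le0.0642$ eV and $0.44\le s_{23}^2\le0.56$. This range contains the $1\sigma$ intervals of $s_{23}^2$ in both variants of \cite{NuFIT}.

Ordinary values of the couplings give the required scale. If both diagonal entries of the scalar mass matrix equal $m_0^2$, and $\kappa v\ll m_0^2\ll M^2$, then
\[
f(M)\simeq\frac{\kappa^2v^2}{96\pi^2m_0^2M}.
\]
In this limit Eq.~(\ref{solution}) fixes $M_1:M_2:M_3\simeq1:2.7:-11$. For $m_0=1$ TeV, $\kappa=100$ GeV and $M_1=10$ TeV one needs $|h_1h_2|\simeq7\times10^{-7}$. The lighter of the two mixed scalars is then the lightest $Z_2$-odd particle and is a dark matter candidate. We do not compute its abundance.

Flavour violating decays of charged leptons vanish at one loop. They all violate $K_4$, which is broken only by $\kappa$. Their one-loop amplitudes involve the dark sector only through $N_\alpha$ and $\eta_k^\pm$, and so do not depend on $\kappa$.

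Eq.~(\ref{texture}) is exact at one loop. Beyond this order we can only estimate the corrections. Loops of $N_\alpha$ split the squared masses of the $\eta_k$ by about $h^2M_\alpha^2/4\pi^2$ times a logarithm. We assume that the corresponding dimension-two terms are no larger than this. In the example above their relative size is $3\times10^{-4}$ times the logarithm. The quartic couplings of $\eta$ give relative corrections of order $\lambda_\eta/16\pi^2$, which is below $10^{-3}$ for $\lambda_\eta\lesssim0.1$. Mixing with the $E_i$ affects $U$ at the level $(y_Ev/M^E)^2\sim10^{-5}$ for $y_E=0.02$ and $M^E=1$ TeV. For such couplings the expected shifts are smaller than the errors in Table \ref{t3}.

To conclude, the right-handed neutrino mass splittings and one ratio of Yukawa couplings determine the whole neutrino mass matrix in a complete $A4$ scotogenic model. The four well-measured oscillation parameters leave a single solution, up to its $\mu\leftrightarrow\tau$ image, and it agrees with the two remaining ones. The model would be ruled out by inverted ordering, by CP violation in oscillations, by a clear departure of $\theta_{23}$ from $45^\circ$, or by $m_{\beta\beta}$ well above $3$ meV.

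\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\setcounter{equation}{0}

\section{Appendix: The group $A4$ and its subgroups}

On a triplet, $A4$ is generated by ${\rm diag}(1,-1,-1)$ and by the cyclic permutation of the components. The permutation generates $Z_3$. The diagonal matrices with entries $\pm1$ and determinant one form $K_4\cong Z_2\times Z_2$.

The three components of a triplet carry the three different non-trivial characters of $K_4$. Hence a $K_4$-invariant bilinear is diagonal, and the only $A4$-invariant one is $\sum_i\xi_i\xi'_i$. A $K_4$-invariant trilinear must contain each index once. There are thus two $A4$ invariants,
\begin{equation}
\xi_1\xi'_2\xi''_3+{\rm cyclic},\qquad \xi_1\xi'_3\xi''_2+{\rm cyclic},
\end{equation}
which give the couplings $h_1$ and $h_2$. The only $Z_3$-invariant linear form is $\xi_1+\xi_2+\xi_3$, which gives $\eta_S$.

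\setcounter{equation}{0}
\section{Appendix: The solution and its uniqueness}

Consider the rectangle $0\le m\le3.1$, $|\sin2\epsilon|\le0.18$. Put $a=M_{\mu\tau}$, $b=M_{e\tau}$ and $\gamma=-c=M_{e\mu}$, as given by Eq.~(\ref{entries}). Define $p(m,\epsilon)$ as the positive root of $pa-q\gamma=M_{\mu\mu}$. The other two equations in (\ref{three}) are
\begin{equation}
F_1\equiv qb-p\gamma-A=0,\qquad F_2\equiv pb+qa-M_{\tau\tau}=0 .
\end{equation}
On the rectangle, Eqs.~(\ref{defs}) and (\ref{entries}) give
\begin{gather*}
21.0<a<21.9,\qquad 7.5<b<9.3,\qquad 0.4<\gamma<2.9,\qquad -6.7<D<9.6,\\
54.5<X+Y<55.1,\qquad 23.9<M_{\mu\mu}<32.4,\qquad 1.09<p<1.63 .
\end{gather*}
For either variable,
\begin{equation}
(a+q^2\gamma)\,\partial p=\partial M_{\mu\mu}-p\,\partial a+q\,\partial\gamma .
\label{dp}
\end{equation}

The derivatives in $\epsilon$ are
\[
\partial_\epsilon M_{\mu\mu}=-\partial_\epsilon M_{\tau\tau}=2a,\quad \partial_\epsilon a=-D,\quad \partial_\epsilon b=-\gamma,\quad \partial_\epsilon\gamma=b .
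\]
Thus $\partial_\epsilon p=(2a+pD+qb)/(a+q^2\gamma)>0$, and
\begin{align*}
\partial_\epsilon F_1&=-q\gamma-pb-(q^2b+\gamma)\,\partial_\epsilon p<0,\\
\partial_\epsilon F_2&=(2a-p\gamma-qD)-(q^2a-b)\,\partial_\epsilon p .
\end{align*}
The subtracted term in $\partial_\epsilon F_2$ is at most $(q^2-0.34)(2a+pD+qb)$. For $D\le0$ this is below $27$, while the first bracket exceeds $37$. For $D>0$ one has $p>1.24$, and the two bounds become $21$ and $29$. So $\partial_\epsilon F_2>0$.

For the derivatives in $m$ we use $0\le\partial_mm_2\le0.338$ and $0\le\partial_mm_3\le0.062$. These give
\begin{gather*}
0<\partial_ma<0.2,\qquad \partial_mb>0.34,\qquad -0.42<\partial_m\gamma<-0.2,\\
\partial_mA<-0.57,\qquad \partial_mM_{\tau\tau}<0,\qquad |\partial_mM_{\mu\mu}|<0.13 .
\end{gather*}
By Eq.~(\ref{dp}), $-0.05<\partial_mp<0.01$. Also $q^2b+\gamma<11$ and $-11<b-q^2a<1.5$. Hence
\begin{align*}
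\partial_mF_1&=q\,\partial_mb-p\,\partial_m\gamma-\partial_mA-(q^2b+\gamma)\,\partial_mp>0,\\
\partial_mF_2&=p\,\partial_mb+q\,\partial_ma-\partial_mM_{\tau\tau}+(b-q^2a)\,\partial_mp>0 .
\end{align*}

Take two distinct points of the rectangle. If their differences in $m$ and $\epsilon$ have opposite signs, then $F_1$ differs between them. Otherwise $F_2$ does. There is therefore at most one common zero.

At $(m,\epsilon)=(0.75,0)$ one finds
\begin{equation}
p=1.36587,\quad (F_1,F_2)=(-0.0209,\,0.0500),\quad
\frac{\partial(F_1,F_2)}{\partial(m,\epsilon)}=\begin{pmatrix}1.458&-26.63\\0.926&31.64\end{pmatrix}.
\end{equation}
One Newton step gives $m=0.7405$ and $\epsilon=-0.00130$, with residuals below $10^{-3}$. This is Eq.~(\ref{solution}). The same Jacobian gives the response to a $1\sigma$ increase of each input:
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Input & shift of $s_{23}^2$ & shift of $m$ (meV) & shift of $m_{\beta\beta}$ (meV)\\ \hline
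$s_{12}^2$ & $-0.0014$ & $-0.030$ & $0.070$\\
$s_{13}^2$ & $-0.0028$ & $0.005$ & $0.023$\\
$\Delta m^2_{21}$ & $0.0003$ & $0.000$ & $0.012$\\
$\Delta m^2_{31}$ & $-0.0002$ & $0.002$ & $0.002$\\ \hline
\end{tabular}
\end{center}
Table \ref{t3} adds these in quadrature. The error on $\Sigma$ comes mainly from $\Delta m^2_{31}$.

\setcounter{equation}{0}
\section{Appendix: The earlier mass matrix}

In the vacuum $(1,1,1)$, the general matrix of \cite{P} obeys
\[
M_{ee}=k(b+c),\qquad M_{\mu\mu}=k(a+c),\qquad M_{\tau\tau}=k(a+b).
\]
Here $(a,b,c)=(M_{\mu\tau},M_{e\tau},M_{e\mu})$, and $k$ is a ratio of quartic couplings. These relations are again symmetric under $\mu\leftrightarrow\tau$, so for real parameters we may use Eq.~(\ref{entries}). They give $A=k(b+c)$, $D=k(c-b)$ and $X+Y-A=2ka$. Since $4a^2\le G^2+4Z^2$,
\begin{equation}
A^2+D^2=2k^2R^2\ \ge\ \frac{2R^2(X+Y-A)^2}{G^2+4Z^2}.
\label{old}
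\end{equation}

The limit $\Sigma\le0.0642$ eV requires NO and $|m_1|<4.3$. For $0.44\le s_{23}^2\le0.56$ we have $|D|\le0.12|G|+2Z$. With the inputs at their central values, Eq.~(\ref{defs}) gives the following bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $m_3>0$ & $m_3<0,\ m_1\le0$ & $m_3<0,\ m_1\ge0$\\ \hline
$|X+Y-A|\ge$ & 50.4 & 42.6 & 44.3\\
$\sqrt{G^2+4Z^2}\le$ & 43.9 & 55.0 & 57.1\\
$R^2\ge$ & 49 & 76.3 & 74\\
$|A|\le$ & 6.92 & 1.45 & 4.67\\
$|D|\le$ & 7.18 & 8.52 & 8.05\\ \hline
$A^2+D^2\le$ & 100 & 75 & 87\\
Right side of (\ref{old}) $\ge$ & 129 & 91 & 89\\ \hline
\end{tabular}
\end{center}
Eq.~(\ref{old}) fails in every case.

\begin{thebibliography}{99}
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390, Table 2.
\bibitem{DESI1} W.~Elbers et al.\ (DESI Collaboration), arXiv:2503.14744.
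\bibitem{DESI2} DESI Collaboration, arXiv:2607.27410.
\bibitem{scoto} Z.~Tao, Phys.\ Rev.\ D {\bf 54}, 5693 (1996); E.~Ma, Phys.\ Rev.\ D {\bf 73}, 077301 (2006).
\bibitem{MR} E.~Ma and G.~Rajasekaran, Phys.\ Rev.\ D {\bf 64}, 113012 (2001).
\bibitem{BMV} K.~S.~Babu, E.~Ma and J.~W.~F.~Valle, Phys.\ Lett.\ B {\bf 552}, 207 (2003).
\bibitem{Ma08} E.~Ma, arXiv:0808.1729.
\bibitem{MNR} E.~Ma, A.~Natale and A.~Rashed, arXiv:1206.1570.
\bibitem{DLV} G.-J.~Ding, J.-N.~Lu and J.~W.~F.~Valle, arXiv:2009.04750.
\bibitem{Ma16} E.~Ma, arXiv:1601.00138.
\bibitem{FGJL} P.~M.~Ferreira, W.~Grimus, D.~Jur\v{c}iukonis and L.~Lavoura, arXiv:1604.07777.
\bibitem{modular} Tapender and S.~Verma, arXiv:2602.17243; N.~Chakra, Priya, B.~C.~Chauhan and T.~Nomura, arXiv:2611.40577.
\bibitem{few} E.~Ma, arXiv:1510.02501; S.~F.~King, arXiv:1512.07531.
\bibitem{P} S.~Pramanick, \textit{Radiative generation of realistic neutrino mixing with $A4$}, arXiv:1903.04208.
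\bibitem{singlet} Y.~Farzan, arXiv:0908.3729; A.~Ahriche, A.~Jueid and S.~Nasri, arXiv:2007.05845; A.~Beniwal et al., arXiv:2010.05937.
\bibitem{HJKV} M.~Hirsch, A.~S.~Joshipura, S.~Kaneko and J.~W.~F.~Valle, arXiv:hep-ph/0703046.
\bibitem{MP} S.~Morisi and E.~Peinado, arXiv:0910.4389.
\bibitem{ERV} P.~Escribano, M.~Reig and A.~Vicente, arXiv:2004.05172.
\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662.
\end{thebibliography}

\end{document}
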